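# Mixtures of exponentially many arbitrary phylogenetic trees are generically identifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a mixture of $r$ Markov models on $n$-leaf trees generically determine its trees and components? For unrestricted trees, identifiability of the trees was known only for $r=2$ in four group-based models and for $r=3$ in the Jukes–Cantor model. We prove that the trees, weights and components are generically identifiable for every $r$, with no condition on the trees, once $n\ge\log_b(r\log r)+O(1)$. Here $b$ is an explicit constant of the substitution model. The result covers the general Markov, general time-reversible, strand symmetric, Kimura, Jukes–Cantor and Cavender–Farris–Neyman models. In each case the bound on $n$ is optimal up to the additive constant. The proof uses a degeneration to isolate one class, a goal that Mossel and Roch introduced for rate variation on a single tree.

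## 1. The problem and previous results

Different sites in a genome can evolve along different trees. A multi-tree mixture models this by giving each of $r$ hidden classes its own tree and substitution parameters. Such models are used in practice [11]. Special parameter values are not identifiable [10], so the basic question is whether *generic* values are.

We write GM for the general Markov model, GTR for general time-reversible, SSM for strand symmetric, K3P and K2P for Kimura's models, JC for Jukes–Cantor, and CFN for Cavender–Farris–Neyman. The number of states is $\kappa\ge2$. The best previous results I know are as follows; see also the 2025 account in [7].

**Unrestricted trees.** The trees are generically identifiable for:

- $r=2$ under JC and K2P (Allman, Petrović, Rhodes and Sullivant [3]);
- $r=2$ under CFN and K3P (Hollering and Sullivant [4]);
- $r=3$ under JC (Long and Sullivant [5]).

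This leaves open $r\ge4$ in every model, and already $r=2$ for GM, GTR and SSM. Baños et al. [8] proved that group-based mixtures have the expected dimension when $n\ge2r+5$, and noted that identifiability remained open.

**Trees with common structure.** Rhodes and Sullivant [6] treat GM mixtures whose trees share a deep tripartition. For identical trees they allow $r<\kappa^{\lceil n/4\rceil-1}$. Kagy and Sullivant [7] extend this to JC, K2P, K3P and SSM for $r\le 2^m-m$, where two parts of the common tripartition have at least $m$ leaves. The competing mixture must have such a tripartition too.

**Very different trees.** Mossel and Roch [2] treat fixed $r$ and large $n$, with a known rate matrix and independent random leaf labellings. They call the case of similar trees "an important open problem".

## 2. Results

All trees are binary with leaf set $[n]$. Let $V=(\mathbb R^\kappa)^{\otimes n}$.

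Root a tree $T$ at a vertex. A *Markov parameter* $\gamma=(\pi,(M_e))$ consists of a vector $\pi\in\mathbb R^\kappa$ and, for each edge, a real $\kappa\times\kappa$ matrix with row sums 1. It defines $P_T(\gamma)\in V$ by summing
$$\pi(\sigma_{\rm root})\prod_{e=(u\to v)}M_e(\sigma_u,\sigma_v)$$
over the states of the internal vertices.

A *model* assigns to each $T$ a root and a real-analytic map $\theta\mapsto\gamma_T(\theta)$ on $\mathbb R^{d-1}$, with $\sum_s\pi(s)=1$. The number $d\ge2$ is the same for all $n$-leaf trees. Thus one class has $d$ parameters, counting its weight. Put $p_T=P_T\circ\gamma_T$.

**Definition.** The model is *$r$-identifiable* if the following holds for all $T_1,\dots,T_r$ and Lebesgue-almost all $(\nu_i,\theta_i)_{i\le r}$ with $\sum\nu_i=1$. Whenever
$$\sum_{i=1}^r\nu_i\,p_{T_i}(\theta_i)=\sum_{j=1}^r\nu'_j\,p_{S_j}(\theta'_j)$$
for any trees $S_j$ and any real $\nu'_j,\theta'_j$, the right side can be reordered so that, for all $i$,
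$$S_i=T_i,\qquad \nu'_i=\nu_i,\qquad p_{S_i}(\theta'_i)=p_{T_i}(\theta_i).$$

The competing parameters need not be generic. Zero weights allow fewer classes, and identity matrices allow non-binary trees. Within each class, the numerical parameters are then determined to the same extent as in the unmixed model [9]. For polynomial models the exceptional set is semialgebraic and null, so it lies in a proper algebraic subvariety.

Let $Q$ be an irreducible reversible rate matrix with stationary distribution $\pi_Q$. For positive edge lengths $t=(t_e)$, put $\gamma^Q(t)=(\pi_Q,(e^{t_eQ}))$. A model *contains $Q$* if, for each $T$, there is a smooth map $t\mapsto\theta(t)$ such that $\gamma_T(\theta(t))=\gamma^Q(t)$ and $d\gamma_T$ is injective at $\theta(t)$.

Let $k(Q)$ be the number of distinct eigenvalues of $Q$ that have a right eigenvector with no zero entry.

**Theorem 1.** *Let $n\ge7$. A model containing $Q$ is $r$-identifiable whenever*
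$$(r-1)\,d<k(Q)^{\,n-4}.$$

For JC and K2P we can improve the base of the exponential. With $F_j$ the Fibonacci numbers, put
$$N_n=F_{2n-1}\ \text{ for JC},\qquad N_n=\tfrac14\big((2+\sqrt2)^n+(2-\sqrt2)^n\big)\ \text{ for K2P}.$$

**Theorem 2.** *Let $n\ge7$. JC and K2P are $r$-identifiable whenever $(r-1)\,d<N_{n-1}/30$.*

**Corollary 3.** *For each model in the table there are constants $c,C>0$ such that, for all $n\ge7$, the model is $r$-identifiable if $r\le c\,b^n/n$ and is not $r$-identifiable if $r\ge C\,b^n/n$.*

| Model | $d$ | $k(Q)$ | $b$ | $r$ covered at $n=10$ |
|---|---|---|---|---|
| GM | $\kappa+\kappa(\kappa-1)(2n-3)$ | $\kappa$ | $\kappa$ | 20 (for $\kappa=4$) |
| GTR | $2n-4+\kappa(\kappa+1)/2$ | $\kappa$ | $\kappa$ | 158 (for $\kappa=4$) |
| SSM | $12n-16$ | 4 | 4 | 40 |
| K3P | $6n-8$ | 4 | 4 | 79 |
| K2P | $4n-5$ | 3 | $2+\sqrt2$ | 21 |
| JC | $2n-2$ | 2 | $(3+\sqrt5)/2$ | 4 |
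| CFN | $2n-2$ | 2 | 2 | 4 |

Theorem 1 also applies, with $d=2n-2$, when $Q$ is fixed and known, as in [2]. The proofs further show that the mixtures have the expected dimension $rd-1$. For CFN, JC, K2P and K3P this extends the range in [8] from linear to exponential in $n$.

### The idea

Mossel and Roch [1] observed that on a large tree a mixture can be undone before the tree is known. They sort sites into bins using a statistic that is *concentrated* within each rate class and *separates* different classes. They then apply a single-tree method to an unmixed bin.

We take from this the goal of isolating one class, and reach it by a degeneration that bins linear statistics. A statistic is binned by its rates of decay as the pendant edges grow.

1. **Concentration (§4).** Stretch the edges of one class. Relative to that class, the other $r-1$ classes and all their first-order perturbations concentrate in at most $(r-1)d$ bins. This is an exact limit, unlike the large-deviation estimate of [1].
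2. **Separation (§§5–6).** Every perturbation of a single tree appears in exponentially many bins. It therefore survives when the contaminated bins are discarded.
3. **Unmixing (§3).** This separation is needed at only one parameter value. Analyticity then gives generic identifiability.

The other classes enter only through a dimension count, so it does not matter how similar their trees are.

Section 3 adapts the tangential-contact argument of Chiantini and Ottaviani [12]. Degenerations were used to study secant dimensions by Draisma [13] and by Laface, Massarenti and Rischter [14]. For a single irreducible variety, strong general theorems are available [15, 16]. Those theorems do not compare mixtures on different lists of trees.

## 3. Reduction to a single tree

We repeatedly use the fact that a nonzero real-analytic function on a connected open set has a null zero set.

Write $p=p_T$ and $L_T(\theta)=\operatorname{span}(p,\partial_1p,\dots,\partial_{d-1}p)$, evaluated at $\theta$. Say that $\theta$ is *separated from* a subspace $U\subseteq V$ if:

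- **(S1)** $p,\partial_1p,\dots,\partial_{d-1}p$ are linearly independent modulo $U$;
- **(S2)** for every nonzero $u\in\mathbb R^{d-1}$ there is $v\in\mathbb R^{d-1}$ with $\partial_u\partial_vp\notin U+L_T(\theta)$.

**Proposition 4.** *Suppose a model contains some $Q$. Suppose also that, for every tree $T$ and every $U$ with $\dim U\le(r-1)d$, some $\theta$ is separated from $U$. Then the model is $r$-identifiable.*

*Proof.* For $\mathbf T=(T_1,\dots,T_r)$ and $\xi=(\nu_i,\theta_i)_i\in\mathbb R^{rd}$, write
$$p_i=p_{T_i}(\theta_i),\qquad L_i=L_{T_i}(\theta_i),\qquad \Psi_{\mathbf T}(\xi)=\sum_i\nu_ip_i.$$
The exceptional set is invariant under a common rescaling of the weights. By Fubini's theorem we may therefore drop the condition $\sum\nu_i=1$. There are finitely many lists of trees, so we may also fix the competing list $\mathbf S$. For competing parameters $\xi'$, write $q_j=p_{S_j}(\theta'_j)$ and $L'_j=L_{S_j}(\theta'_j)$.

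**Step 1: all classes are generically separated.** Let $H$ be the matrix whose $rd$ columns are the $p_j$ and their first partial derivatives. For each $i$ consider the linear map
$$(u,y_1,\dots,y_{d-1})\longmapsto(\partial_u\partial_lp_i-Hy_l)_{l=1}^{d-1},$$
where $u\in\mathbb R^{d-1}$ and $y_l\in\mathbb R^{rd}$. It is injective exactly when $H$ has independent columns and $\theta_i$ satisfies (S2) for $U=\sum_{j\ne i}L_j$.

This happens for some parameters. Choose the $\theta_j$ one at a time, with $\theta_i$ last, each separated from the sum of the earlier spaces $L_j$. By analyticity it then happens almost everywhere.

Let $\Omega$ be the set where all $r$ maps are injective and all $\nu_i\ne0$. It is open with null complement. On $\Omega$, the differential $d\Psi_{\mathbf T}$ is injective with image $L=\bigoplus_iL_i$.

**Step 2: almost everywhere, every competing representation extends locally.** Let $Z$ be the set where $d\Psi_{\mathbf S}$ is not injective. Near any point of $\Omega$, choose a linear map $\ell:V\to\mathbb R^{rd}$ such that $\ell\circ\Psi_{\mathbf T}$ is a local diffeomorphism. By Sard's theorem, $\ell(\Psi_{\mathbf S}(Z))$ is null. Hence $\Psi_{\mathbf T}(\xi)\notin\Psi_{\mathbf S}(Z)$ for almost all $\xi$.

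Cover the complement of $Z$ by countably many open sets $B$ on which $\Psi_{\mathbf S}$ is an analytic embedding. Put $E_B=\Omega\cap\Psi_{\mathbf T}^{-1}(\Psi_{\mathbf S}(B))$. In a small ball around any of its points, $E_B$ is the zero set of an analytic map. It therefore either fills the ball or is null in it. So the non-interior points of $E_B$ form a null set.

Discard all these null sets. Suppose $\xi$ remains and $\Psi_{\mathbf T}(\xi)=\Psi_{\mathbf S}(\xi')$. Then $\xi'$ lies in some $B$, and
$$\eta=(\Psi_{\mathbf S}|_B)^{-1}\circ\Psi_{\mathbf T}$$
is analytic near $\xi$, with $\eta(\xi)=\xi'$. Since $d\Psi_{\mathbf T}$ is injective, $\eta$ is a local diffeomorphism. Since $d\Psi_{\mathbf S}$ is injective, all $\nu'_j$ are nonzero. Comparing the images of the differentials gives
$$L=\bigoplus_iL_i=\bigoplus_jL'_j\tag{1}$$
throughout a neighbourhood of $\xi$.

**Step 3: each $q_j$ lies in $R=\operatorname{span}(p_1,\dots,p_r)$.** Vary $\nu'_j$ at unit speed, keep the other competing parameters fixed, and pull this curve back by $\eta$. By (1), $L$ is constant along the curve.

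Differentiating $\partial_vp_i\in L$ gives $\partial_{\dot\theta_i}\partial_vp_i\in L$ for every $v$. By (S2), $\dot\theta_i=0$ for all $i$. Differentiating the equality of the two mixtures now gives $q_j=\sum_i\dot\nu_ip_i$.

**Step 4: each $q_j$ is one of the $p_i$.** Step 3 applies throughout the neighbourhood. Thus $q_j=\sum_ic_{ij}p_i$ with analytic coefficients. Differentiating with respect to $\theta_i$ in direction $u$ gives
$$c_{ij}\,\partial_up_i\in L'_j+R.$$
So $(L'_j+R)/R$ contains $(L_i+R)/R$ whenever $c_{ij}\ne0$.

The first space has dimension at most $d-1$, because $q_j\in R$. The spaces $(L_i+R)/R$ are independent, and each has dimension $d-1\ge1$. Hence at most one $c_{ij}$ is nonzero for each $j$.

The entries of each $p_i$ and $q_j$ sum to 1, so $q_j=p_i$ for some $i$. By (1) both families are linearly independent. The matching is therefore a bijection, and the weights agree.

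**Step 5: the trees agree.** If $S\ne T$, there are four leaves on which $S$ displays $ab|a'b'$ and $T$ displays $aa'|bb'$. Write the marginal on these leaves as a $\kappa^2\times\kappa^2$ matrix with rows indexed by the states at $a,b$.

For all parameters on $S$, this matrix has rank at most $\kappa$. For $\gamma^Q(t)$ on $T$ it equals
$$(A\otimes B)^{\mathsf T}\operatorname{diag}(J)\,(A'\otimes B').$$
Here $J>0$ is the joint law of the quartet's two branch vertices, and $A,B,A',B'$ are invertible transition matrices. So it has rank $\kappa^2$. By analyticity, for almost all $\theta$, the tensor $p_T(\theta)$ arises on no other tree. ∎

## 4. The binning lemma

Let $V=\bigoplus_\beta V_\beta$ be a decomposition into subspaces, called *bins*. A vector *meets* a bin if its component there is nonzero. Give the bins distinct real rates $\omega_\beta$, and let $g_h$ act on $V_\beta$ as multiplication by $e^{h\omega_\beta}$.

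**Lemma 5.** *Let $W\subseteq V$ be a subspace and $0\ne P\in W$. Let $D_1,\dots,D_m$ be linear operators that commute with every $g_h$ and satisfy $D_lP\in W$. Suppose that:*

- **(a)** *every nonzero $w\in W$ meets at least $K$ bins;*
- **(b)** *for every $w\in W\setminus\mathbb RP$ there is $l$ such that $D_lw-w'$ meets at least $K$ bins for all $w'\in W$.*

*Let $\dim U<K$. Then, for all large $h$, we have $g_hW\cap U=0$, and every $w\in g_hW\setminus\mathbb Rg_hP$ satisfies $D_lw\notin U+g_hW$ for some $l$.*

*Proof.* The *leading part* of a nonzero vector is its nonzero component of smallest rate. Choose a basis $u_1,\dots,u_q$ of $U$ adapted to the filtration $U\cap\bigoplus_{\omega_\beta\ge x}V_\beta$, $x\in\mathbb R$. Its leading parts $\bar u_i$ are linearly independent. After rescaling, $g_h^{-1}u_i\to\bar u_i$ as $h\to\infty$. Every combination of the $\bar u_i$ meets at most $q<K$ bins.

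Let $W_0$ be a complement of $\mathbb RP$ in $W$. Consider the linear map on $W_0\times(W\times\mathbb R^q)^m$ given by
$$\big(w,(w'_l,y_l)_l\big)\longmapsto\Big(D_lw-w'_l-\sum_iy_{l,i}\,\bar u_i\Big)_l.$$
On its kernel, (b) forces $w=0$. Then (a) forces every $w'_l=0$, and so every $y_l=0$. The map is thus injective.

It remains injective when each $\bar u_i$ is replaced by the rescaled $g_h^{-1}u_i$, for large $h$. Hence $W\cap g_h^{-1}U=0$, and each nonzero $w\in W_0$ has some $D_lw\notin W+g_h^{-1}U$. Since $D_lP\in W$, the same holds for all $w\in W\setminus\mathbb RP$. Now apply $g_h$. ∎

## 5. Proof of Theorem 1

### 5.1 Bins and visible tensors

Put $k=k(Q)$. Fix a set $\Phi$ of $k$ right eigenvectors of $Q$ with distinct eigenvalues and no zero entries.

Let $Q_a$ act as $Q^{\mathsf T}$ on the factor of $V$ belonging to leaf $a$. These operators commute. By reversibility they are diagonalizable over $\mathbb R$. The bins are their joint eigenspaces $V_\lambda$, for $\lambda\in\operatorname{spec}(Q)^n$.

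Let $Y$ be a set of leaves and choose $\varphi_a\in\Phi$ for each $a\notin Y$. Let $w[\varphi]$ be the tensor on $Y$ obtained by pairing factor $a$ of $w$ with $\varphi_a$, for every $a\notin Y$. Call $w$ *visible on $Y$* if $w[\varphi]\ne0$ for every such choice. Then:
$$\text{a tensor visible on }Y\text{ meets at least }k^{\,n-|Y|}\text{ bins.}\tag{2}$$
Indeed, the eigenvectors of $Q$ span $\mathbb R^\kappa$. So each choice $\varphi$ can be completed by eigenvectors on $Y$ to give a nonzero pairing with $w$. Then $w$ meets the bin indexed by these eigenvalues, and different choices of $\varphi$ give different bins.

For a directed edge $u\to v$, and vectors $\varphi_a\in\Phi$ at the leaves on the side of $v$, define the *message*
$$s\longmapsto\mathbb E\Big[\prod_a\varphi_a(\sigma_a)\ \Big|\ \sigma_u=s\Big]$$
under $\gamma^Q(t)$. As $t\to0$, it tends to the entrywise product of the $\varphi_a$. So for small positive $t$, no message has a zero entry. Fix $t$ small enough that this holds for $T$ and for each tree obtained by deleting the two leaves of a cherry. (A cherry is a pair of leaves with a common neighbour.)

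Put $P=P_T(\gamma^Q(t))$. Let $W$ be the image of $dP_T$ at $\gamma^Q(t)$, where *all* Markov parameters vary, including the total mass of $\pi$. Thus $P\in W$.

On positive parameters, moving the root by Bayes' rule is a diffeomorphism that preserves $P_T$. So neither $W$ nor the injectivity of $dP_T$ depends on the root. By reversibility, $\gamma^Q(t)$ has the same form for every root.

### 5.2 First-order separation

**Lemma 6.** *Root $T$ at any leaf $\rho$. Let $\dot\gamma\ne0$ be a variation of the Markov parameters at $\gamma^Q(t)$, and put $w=dP_T(\dot\gamma)$. Then $w$ is visible on $\{\rho,a,b\}$ for some leaves $a,b$. In particular, $dP_T$ is injective. This holds whenever $T$ has at least three leaves.*

*Proof.* If $\dot M_e\ne0$ for some edge not incident to $\rho$, let $v$ be a deepest internal vertex with such a child edge. Otherwise let $v$ be the neighbour of $\rho$. Let $e,f$ be the child edges of $v$. Choose a leaf $a$ below $e$ and a leaf $b$ below $f$.

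Fix any $\varphi$ outside $\{\rho,a,b\}$. Summing over the state at $v$ gives
$$P[\varphi]=\sum_{s=1}^\kappa\mathbf c_s\otimes\mathbf a_s\otimes\mathbf b_s.$$
Here $\mathbf c_s$ is column $s$ of a matrix $C$, and $\mathbf a_s,\mathbf b_s$ are the $s$-th rows of $M_eA$ and $M_fB$. The matrix $C$ accounts for the path from $\rho$ to $v$. The matrices $A,B$ account for the paths from the children of $v$ to $a,b$.

Each of $A,B,C$ is a product of the edge matrices on its path and diagonal matrices of messages from the side branches. In addition, $C$ has the factor $\operatorname{diag}(\pi)$. All these factors are invertible. Hence $(\mathbf a_s)$, $(\mathbf b_s)$ and $(\mathbf c_s)$ are bases.

By the choice of $v$, we have $\dot A=\dot B=0$. Put $G=\dot M_eM_e^{-1}$ and $G'=\dot M_fM_f^{-1}$. Both have zero row sums. Differentiating gives
$$w[\varphi]=\sum_s\dot{\mathbf c}_s\otimes\mathbf a_s\otimes\mathbf b_s+\sum_{s,j}G_{sj}\,\mathbf c_s\otimes\mathbf a_j\otimes\mathbf b_s+\sum_{s,j}G'_{sj}\,\mathbf c_s\otimes\mathbf a_s\otimes\mathbf b_j.$$
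For $j\ne s$, the coefficient of $\mathbf c_s\otimes\mathbf a_j\otimes\mathbf b_s$ is $G_{sj}$, and that of $\mathbf c_s\otimes\mathbf a_s\otimes\mathbf b_j$ is $G'_{sj}$. A nonzero matrix with zero row sums has a nonzero off-diagonal entry. So $w[\varphi]\ne0$ unless $G=G'=0$.

In that remaining case, only $\pi$ and the matrix $M_0$ on the root edge vary, and $C=\operatorname{diag}(\pi)M_0$. The row sums of $C$ recover $\pi$, and then $C$ recovers $M_0$. Thus $(\pi,M_0)\mapsto C$ is a local diffeomorphism. So $\dot C\ne0$, and again $w[\varphi]\ne0$. ∎

### 5.3 Second-order separation

**Lemma 7.** *Let $n\ge7$ and $w\in W\setminus\mathbb RP$. There is a leaf $c$ such that, for every $w'\in W$, the tensor $Q_cw-w'$ is visible on some set of four leaves.*

*Proof.* Take a cherry $\{c,c'\}$ with common neighbour $z$, and root $T$ at $z$. Deleting $c,c'$ gives a tree $T'$ with leaf $z$. Let $P'$ and $W'$ be its tensor and tangent space.

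Let $m_s,m'_s$ be the rows of the two pendant matrices. Define $\Delta:\mathbb R^\kappa\to\mathbb R^\kappa\otimes\mathbb R^\kappa$ on the standard basis by $\Delta\mathbf e_s=m_s\otimes m'_s$. Then $P=\Delta P'$, with $\Delta$ acting on factor $z$. Call $w$ *local at this cherry* if $w=\Gamma P'$ for some linear map $\Gamma:\mathbb R^\kappa\to\mathbb R^\kappa\otimes\mathbb R^\kappa$.

**Claim 1: if $w$ is not local at the cherry, then $c$ has the required property.**

The vector $m_sQ$ is nonzero, because it is a row of $Q$ multiplied by an invertible matrix. Its entries sum to 0, whereas those of $m_s$ sum to 1. The $m'_s$ form a basis. Therefore the $2\kappa$ vectors $m_s\otimes m'_s$ and $m_sQ\otimes m'_s$ are independent. So there is a linear map $\Lambda:\mathbb R^\kappa\otimes\mathbb R^\kappa\to\mathbb R^\kappa$ with
$$\Lambda\Delta=0,\qquad\Lambda Q_c\Delta=I.$$

By the product rule, $w=\Gamma P'+\Delta w_1$ and $w'=\Gamma'P'+\Delta w_1'$ for some linear maps $\Gamma,\Gamma'$ and some $w_1,w_1'\in W'$. Hence
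$$\Lambda(Q_cw-w')=w_1+BP',\qquad\text{where }B=\Lambda(Q_c\Gamma-\Gamma').$$

This tensor lies in $W'$. Indeed, $P'$ is linear in the matrix $C=\operatorname{diag}(\pi)M_0$ on its root edge. This matrix can be varied freely, and the variation $\dot C=BC$ produces $BP'$.

The tensor is also nonzero, since otherwise $w=(\Gamma-\Delta B)P'$ would be local. By Lemma 6 for $T'$, it is visible on some $\{z,a,b\}$. Pairing at the other leaves commutes with $\Lambda$. So $Q_cw-w'$ is visible on $\{c,c',a,b\}$.

**Claim 2: $w$ is not local at some cherry.**

A binary tree of diameter at most four has at most six leaves. So a longest path in $T$ has the form
$$c_1,\,z_1,\,v_1,\,\dots,\,v_2,\,z_2,\,c_2,\qquad v_1\ne v_2,$$
and each $z_i$ is the common neighbour of a cherry. Choose a leaf $y_i$ in the branch that leaves this path at $v_i$.

Deleting both cherries gives $P=\Delta_1\Delta_2P''$. Suppose $w$ is local at both, so that
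$$w=\Gamma_1\Delta_2P''=\Delta_1\Gamma_2P''.$$
The marginal of $P''$ on $(z_1,y_1,z_2,y_2)$ has the form
$$\sum_{s,j}J_{sj}\,\mathbf f_s\otimes\mathbf g_s\otimes\mathbf f'_j\otimes\mathbf g'_j.$$
Here $J>0$ is the joint law at $(v_1,v_2)$. Each of the four families consists of the rows of an invertible transition matrix, and so is a basis.

Marginalize both expressions for $w$ and compare the coefficients of $\mathbf g_s\otimes\mathbf g'_1$. This gives
$$\Gamma_1\mathbf f_s\otimes\Delta_2\mathbf f'_1=\Delta_1\mathbf f_s\otimes\Gamma_2\mathbf f'_1\qquad\text{for all }s.$$
As $\Delta_2$ is injective, some linear functional takes the value 1 on $\Delta_2\mathbf f'_1$. Applying it gives $\Gamma_1\mathbf f_s=\mu\,\Delta_1\mathbf f_s$, with $\mu$ independent of $s$. So $w=\mu P$, a contradiction. ∎

### 5.4 Conclusion of the proof

Root $T$ at an internal vertex. Choose $x_a>0$ so that the rates $\omega_\lambda=\sum_ax_a\lambda_a$ are distinct. Then $g_h=\exp(h\sum_ax_aQ_a)$.

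Multiplying each pendant matrix $M_a$ on the right by $e^{hx_aQ}$ is an invertible affine change of the Markov parameters. It transforms $P_T$ by $g_h$. Let $t'$ be obtained from $t$ by adding $hx_a$ to each pendant length. At $\gamma^Q(t')$, the tensor is therefore $g_hP$, and $dP_T$ is injective with image $g_hW$.

Let $X_c$ be the vector field with $\dot M_c=M_cQ$ and all other components zero. For all $\gamma$,
$$dP_T(X_c(\gamma))=Q_cP_T(\gamma).\tag{3}$$
In particular, $Q_cP\in W$. By (2) and Lemmas 6 and 7, Lemma 5 applies with $D_c=Q_c$ and $K=k^{n-4}$.

Given $U$ with $\dim U<K$, take $h$ large, and put $\theta=\theta(t')$ and $p=p_T$. We check that $\theta$ is separated from $U$.

Since $d\gamma_T$ and $dP_T$ are injective, the $\partial_lp$ are independent. Their entries sum to 0, so together with $p$ they are still independent. All these vectors lie in $g_hW$, which meets $U$ trivially. This proves (S1).

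For (S2), let $u\ne0$. Then $\partial_up\in g_hW\setminus\mathbb Rp$. By Lemma 5 there is a leaf $c$ with $Q_c\partial_up\notin U+g_hW$. Let $v$ be $\partial\theta/\partial t_c$ at $t'$, so that $d\gamma_T(v)=X_c$. The chain rule and the derivative of (3) give
$$\partial_u\partial_vp\equiv d^2P_T\big(d\gamma_T(u),X_c\big)\equiv Q_c\partial_up\pmod{g_hW}.$$
Since $L_T(\theta)\subseteq g_hW$, this proves (S2). Proposition 4 now gives Theorem 1. ∎

## 6. Proof of Theorem 2

For JC and K2P we obtain finer bins by stretching the internal edges as well.

Identify the states with $\mathbb Z_2^2$ and partition this group into *types*. For JC the types are $\{0\}$ and the set of nonzero elements. For K2P they are $\{0\}$, one nonzero singleton, and the remaining pair. In both cases the types are the orbits of a group of automorphisms. Write 0 for the type $\{0\}$.

We use the standard Fourier parametrization ([17]; see also [7, §4]). The Fourier coefficient of $p_T$ at $(x_1,\dots,x_n)\in(\mathbb Z_2^2)^n$ vanishes unless $\sum x_a=0$. In that case it equals
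$$\prod_e\theta_e(y_e),\qquad\theta_e(0)=1,\tag{4}$$
where $y_e$ is the type of the sum of the $x_a$ on one side of $e$. The numbers $\theta_e(c)$ for $c\ne0$ are affine coordinates for the model.

Call a triple of types *admissible* if it has representatives summing to zero. There are 5 admissible ordered triples for JC and 10 for K2P. Let $\mathcal A_T$ be the set of edge labellings $y$ whose triple $y_v$ at each internal vertex $v$ is admissible.

These are exactly the labellings that occur in (4). To see this, choose representatives downward from a root leaf, using an automorphism at each vertex to match the representative above it. The model therefore lies in a subspace $V_T\cong\mathbb R^{\mathcal A_T}$ of $V$. Its coordinates will be our bins.

**Lemma 8.** *For $n\ge3$ we have $|\mathcal A_T|=N_n$. Each admissible triple occurs at each internal vertex in at least $N_n/30$ labellings.*

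*Proof.* For a branch with $m$ leaves hanging from an edge, count its admissible labellings according to the type on that edge. A single leaf has count 1 for each type. Below, primes denote the two sub-branches.

For JC, let $u,v$ be the counts for the zero and nonzero types. Then
$$u=u'u''+v'v'',\qquad v=u'v''+v'u''+v'v''.$$
For either root $x$ of $x^2=x+1$, the quantity $u+xv$ is multiplicative, and so equals $(1+x)^m=x^{2m}$. Thus $(u,v)=(F_{2m-1},F_{2m})$, and $1\le v/u<1.62$.

For K2P, the two singleton types have a common count $u$, and the pair has count $v$. Then
$$u=2u'u''+v'v'',\qquad v=2u'v''+2v'u''.$$
Thus $2u\pm\sqrt2\,v=(2\pm\sqrt2)^m$, and $1\le v/u<1.42$.

Attaching an edge of type 0 to the midpoint of an edge of $T$ shows that $|\mathcal A_T|$ is the value of $u$ at $m=n$. This value is $N_n$.

The number of labellings with a given triple at a vertex is a product of three branch counts. The second assertion follows from $5(1.62)^3<30$ and $10(1.42)^3<30$. ∎

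Let $\mathcal L_T$ be the space of functions on $\mathcal A_T$ of the form $\sum_ef_e(y_e)$. It contains the constants.

**Lemma 9.** *For $n\ge3$, every nonzero $f\in\mathcal L_T$ is nonzero on at least $N_n/30$ labellings.*

*Proof.* Root $T$ at a leaf with neighbour $v_0$. Choose a smallest connected set $I$ of internal vertices, containing $v_0$, for which $f$ can be written as $\sum_{v\in I}f_v(y_v)$. If $I=\{v_0\}$, apply Lemma 8.

Otherwise let $v$ be a deepest vertex of $I$. If $f_v$ depended only on the label above $v$, it could be absorbed into its parent's term, contradicting minimality. So there are admissible triples $\tau,\tau'$ with the same upper label and $f_v(\tau)\ne f_v(\tau')$.

Fix an admissible labelling of the edges not below $v$, with that upper label. This fixes every other term of $f$. Hence $f$ is nonzero on all completions with $y_v=\tau$, or on all completions with $y_v=\tau'$. The numbers of these completions do not depend on the fixed labelling. So the support of $f$ has size at least
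$$\min\big(\#\{y:y_v=\tau\},\ \#\{y:y_v=\tau'\}\big)\ge N_n/30.\qquad∎$$

For a leaf $a$, let $D_a$ be multiplication by $\mathbf 1[y_a\ne0]$, where $y_a$ is the label of its pendant edge.

**Lemma 10.** *Let $n\ge5$, and let $\ell\in\mathcal L_T$ be nonconstant. There is a leaf $a$ such that, for all $f\in\mathcal L_T$, the function $D_a\ell-f$ is nonzero on at least $N_{n-1}/30$ labellings.*

*Proof.* Take two cherries. Every pair of admissible triples at their two vertices occurs in some labelling: choose the four group elements freely, and use a fifth leaf to make the sum zero. So a nonconstant $\ell$ cannot be a function of the first triple alone and also of the second alone. Choose a cherry $\{a,a'\}$, with vertex $z$, such that $\ell$ is not a function of $y_z$ alone.

Delete $a,a'$ to obtain $T'$. For $y'\in\mathcal A_{T'}$, let $c$ be the label of the edge at $z$. Define two extensions of $y'$ by their values of $(y_a,y_{a'})$:

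- $y^0$ uses $(0,c)$;
- $y^+$ uses $(c,0)$ if $c\ne0$, and $(c_1,c_1)$ if $c=0$, where $c_1$ is a fixed nonzero type.

Let $\ell'$ be the sum of the terms of $\ell$ on the edges of $T'$. Then
$$(D_a\ell-f)(y^+)-(D_a\ell-f)(y^0)=\ell'(y')+\chi(c)$$
for some function $\chi$. The right side belongs to $\mathcal L_{T'}$. It is not identically zero, since otherwise $\ell$ would be a function of $y_z$.

By Lemma 9 it is nonzero for at least $N_{n-1}/30$ labellings $y'$. Each of these has an extension in the support of $D_a\ell-f$. ∎

To finish, put $s_e(0)=0$. For $c\ne0$, choose $s_e(c)>0$ so that the rates $\omega_y=-\sum_es_e(y_e)$ are distinct. By Lemmas 9 and 10, Lemma 5 applies in $V_T$ with
$$W=\mathcal L_T,\qquad P=\mathbf 1,\qquad K=N_{n-1}/30,$$
and the operators $D_a$. Given $U$ with $\dim U<K$, apply it to $U\cap V_T$. By (4), $g_hP=p_T(\theta)$ for $\theta_e(c)=e^{-hs_e(c)}$.

Conditions (S1) and (S2) are invariant under smooth changes of coordinates, so we use the coordinates $\log\theta_e(c)$. In these coordinates,
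$$\partial_up=\ell_u\,p,\qquad\partial_u\partial_vp=\ell_u\ell_v\,p,\qquad\text{where }\ell_u(y)=\sum_{e:\,y_e\ne0}u_e(y_e).$$
Thus $L_T(\theta)=g_hW$, and each $D_a\partial_up$ has the form $\partial_u\partial_vp$.

The map $u\mapsto\ell_u$ is injective modulo constants. This follows from the formula for $\partial_up$, because §5.4 shows that $p$ and its partial derivatives are independent at a point with all $\theta_e(c)>0$.

Lemma 5 therefore gives (S1) and (S2) for $U\cap V_T$. Since $p$ and all its derivatives lie in $V_T$, both conditions hold for $U$ as well. Proposition 4 gives Theorem 2. ∎

## 7. Proof of Corollary 3

**The models contain suitable rate matrices.** GM, SSM, K3P, K2P, JC and CFN are affine subspaces of the Markov parameter space, so $d\gamma_T$ is injective. As usual, the root distribution is strand symmetric in SSM and uniform in the last four models.

The CFN, JC, K2P and K3P rate matrices have the group characters as eigenvectors, and these have entries $\pm1$. For generic rates they have $2,2,3$ and $4$ distinct eigenvalues respectively. SSM contains K3P.

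For GM and GTR, take a generic orthonormal basis $\varphi_2,\dots,\varphi_\kappa$ of $\mathbf 1^\perp$. These vectors have no zero entries. Put $Q=\sum_i\lambda_i\varphi_i\varphi_i^{\mathsf T}$, with distinct $\lambda_i$ close to $-1$. This symmetric matrix has zero row sums and is close to $\kappa^{-1}\mathbf 1\mathbf 1^{\mathsf T}-I$. So it is an irreducible reversible rate matrix with $k(Q)=\kappa$.

GTR is parametrized by $\pi$, the lengths $t_e$, and symmetric coefficients $s_{ij}$ with $s_{12}=1$, where $Q_{ij}=s_{ij}\pi_j$ for $i\ne j$. The matrix exponential has invertible differential at matrices with real spectrum. So a variation in the kernel of $d\gamma_T$ fixes $\pi$ and each $t_eQ$ to first order. The entry $(t_eQ)_{12}=t_e\pi_2$ then gives $\dot t_e=0$, and the other entries give $\dot s_{ij}=0$. Thus $d\gamma_T$ is injective.

In every case $d=\Theta(n)$. Theorems 1 and 2 now give $r$-identifiability for $r\le c\,b^n/n$.

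**The converse.** Take all $T_i$ equal. The mixtures then lie in a linear space of dimension at most $N$, where $N=N_n$ for JC and K2P and $N=\kappa^n$ otherwise. In each case $N=\Theta(b^n)$.

Suppose $rd>N$. By the constant rank theorem, almost every parameter point lies on a positive-dimensional fibre of $\Psi_{\mathbf T}$. The sum of the weights is constant on that fibre.

Almost everywhere, the $p_i$ are distinct and the map $\xi\mapsto(\nu_ip_i)_i$ is an immersion. Nearby points of the fibre therefore give different decompositions of the same mixture. These decompositions are stochastic if the original point is in the interior of the stochastic region. So the model is not $r$-identifiable. ∎

## 8. What remains open

The order $b^n/n$ is optimal for recovering trees and components together, but the constants are not optimized. Some small cases treated in [3–7] fall outside our inequalities. Our classes have independent parameters, so unknown parameters shared between classes, and rate variation within a class, are not covered. Finally, unlike [1, 2], the proof gives no efficient algorithm or sequence-length bound.
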